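\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{Int}

\title[Explicit cobordisms of Morse functions on surfaces]
{Explicit cobordisms of Morse functions on surfaces,
the definite fold curve and cusps of map germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove directly from the Morse lemma that the oriented and the
unoriented fold cobordism groups of Morse functions on surfaces are
$\Z$ and $\Z\oplus\Z_2$, and that the same holds for simple cobordisms.
All the relations come from hypersurfaces of the form $p(y)=h(u,t)$.
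No Stein factorization, realization of moves or elimination of cusps
is needed. The integer invariant comes from an orientation of the
curve of definite fold points. This orientation also gives a short
proof of Saeki's theorem on the topological invariance of the
algebraic number of cusps of a generic germ $(\R^3,0)\to(\R^2,0)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In \cite{IS}, Ikegami and Saeki introduced the oriented fold cobordism
group of Morse functions on surfaces and found it to be $\Z$. Kalm\'ar
\cite{K1} then showed that the unoriented group is $\Z\oplus\Z_2$. Both
proofs translate the problem into one about Reeb graphs. In one
direction, the local classification of Stein factorizations of maps of
$3$--manifolds into the plane \cite{KLP} turns a cobordism into a
sequence of moves on graphs, of eleven kinds in all. In the other
direction, a $3$--manifold with a fold map has to be built over the
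polyhedron traced out by such moves.

Saeki \cite{S} shortened the combinatorial part of this method, while
relying on \cite{IS,K1} for the translation, and extended the result to
simple cobordisms. Using universal complexes of singular fibers, he
also proved that the algebraic number of cusps in a stable
perturbation of a generic germ $(\R^3,0)\to(\R^2,0)$ is a topological
invariant.

There are also approaches that work in higher dimensions. Ikegami
\cite{I} computed the cobordism groups of Morse functions in all
dimensions by Levine's elimination of cusps \cite{L}, and Wrazidlo
\cite{W} related them to SKK--groups. Kalm\'ar \cite{K2} identified the
cobordism groups of oriented simple fold maps of codimension $-1$ with
cobordism groups of immersions, by reducing the structure groups of
bundles of singular fibers. Ikegami and Saeki \cite{IS2} extended the
theorem on cusps to germs $(\R^m,0)\to(\R^2,0)$ by means of cobordism
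invariants of Morse maps into the circle.

Our first purpose is to compute the four groups of
\cite[Theorems 2.4 and 2.7]{S} without any of these tools (see
Sections \ref{sec2} and \ref{sec3}). The point is that the equation
\[
p(y)=h(u,t)
\]
defines a simple fold map onto the $(u,t)$--plane whenever the stable
Morse function $p$ and the function $h$ have no common critical value.
Suitable choices of $p$ and $h$ cut a tube, remove a sphere, and cancel
$f$ against $-f$, and these relations suffice. Thus nothing has to be
classified or realized in dimension three. All four groups are
computed at once, from elementary Morse theory on surfaces.

Our second purpose is to prove the theorem on cusps
\cite[Theorem 6.3]{S} without singular fibers or cobordisms (see
Section \ref{sec4}). Away from the origin, the definite fold points are
exactly the points at which the germ fails to be open. Hence a
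topological equivalence preserves the branches of the definite fold
curve, and it remains only to count them with signs.

Several ideas are taken from the earlier work. Isolating the saddles
by cutting is Saeki's idea \cite[Section 3]{S}. Replacing a map by
standard spheres along its indefinite folds appears, for oriented
maps, in Kalm\'ar \cite{K2}; these two arguments are the closest to
ours. The generators are those of \cite{IS,K1}, and the fact that $-f$
represents the inverse of $f$ is standard. Obtaining invariants by
following fold curves is also well known; see \cite{I,IS2,K2}.

Manifolds and maps are of class $C^\infty$, except for those called
homeomorphisms. Surfaces may be disconnected or empty. The plane $\R^2$
carries its standard orientation.

\section{Preliminaries}\label{sec2}

This section fixes the terminology, which follows \cite{S}, and states
the results on cobordism groups.

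A Morse function $f\colon M\to\R$ on a closed surface is \emph{stable}
if its critical points have distinct values. A \emph{saddle} is a
critical point of index $1$. We write $c_i(f)$ for the number of
critical points of index $i$, and put
\[
\mu(f)=c_2(f)-c_0(f)\in\Z,\qquad e(f)=\chi(M) \bmod 2\in\Z_2 .
\]

Let $F$ be a map of a $3$--manifold into a surface, and $S(F)$ its set
of singular points. A singular point is a \emph{fold point} if $F$ has
the local form $(x_1,x_2^2\pm x_3^2)$ there. It is \emph{definite} for
the sign $+$ and \emph{indefinite} for the sign $-$. We call $F$ a
\emph{fold map} if it has no other singular points, and \emph{simple}
if no component of a fiber contains two singular points.

\begin{dfn}
A \emph{cobordism} between Morse functions $f_i\colon M_i\to\R$,
$i=0,1$, on closed surfaces is a fold map $F\colon X\to\R\times[0,1]$ of
a compact $3$--manifold with $\partial X=M_0\amalg M_1$, which equals
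$f_0\times\mathrm{id}$ on a collar $M_0\times[0,\varepsilon)$ and
$f_1\times\mathrm{id}$ on a collar $M_1\times(1-\varepsilon,1]$. In the
\emph{oriented} version all these manifolds are oriented and
$\partial X=M_0\amalg(-M_1)$. In the \emph{simple} version the $f_i$ are
stable, $F$ is simple, and $F|_{S(F)}$ is an immersion with normal
crossings.

The resulting abelian groups of classes under disjoint union are
denoted by $\mathcal M(2)$ and $\mathcal M^{SO}(2)$, and in the simple
version by $\mathcal{SM}(2)$ and $\mathcal{SM}^{SO}(2)$. In the latter
two, a summand is translated if this is needed to keep the union
stable.
\end{dfn}

\begin{thm}[\cite{IS,K1}]\label{main1}
The maps
\[
\mu\colon\mathcal M^{SO}(2)\to\Z\quad\text{and}\quad
(\mu,e)\colon\mathcal M(2)\to\Z\oplus\Z_2
\]
are well-defined isomorphisms.
\end{thm}

\begin{thm}[\cite{S}]\label{main2}
The same formulae define isomorphisms $\mathcal{SM}^{SO}(2)\to\Z$ and
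$\mathcal{SM}(2)\to\Z\oplus\Z_2$.
\end{thm}

In particular, the forgetful maps from the simple groups to the
ordinary ones are isomorphisms.

\section{Proofs of the theorems}\label{sec3}

In this section we check that $\mu$ and $e$ are invariants, and then
find generators. The symbol $[f]$ denotes the class of $f$ in any one
of the four groups. In the oriented cases, $-f$ is understood to be
defined on $-M$. The coordinates on $\R\times[0,1]$ are $(u,t)$.

\begin{dfn}\label{ori}
For a map $F$ of a $3$--manifold into $\R^2$, let $\Sigma(F)$ be the
curve of definite fold points. By the local form, $F$ sends a small
neighborhood of a point of $\Sigma(F)$ to one side of the image of the
fold arc through that point. We orient $\Sigma(F)$ so that this side
lies on the left.
\end{dfn}

\begin{lem}\label{inv}
Cobordant Morse functions have the same $\mu$ and the same $e$.
\end{lem}

\begin{proof}
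For a cobordism $F\colon X\to\R\times[0,1]$, the curve $\Sigma(F)$ is a
compact oriented $1$--manifold. In the collars it is directed upward
along the maxima and downward along the minima. It has as many initial
points as terminal points, so $c_2(f_0)+c_0(f_1)=c_0(f_0)+c_2(f_1)$.
Moreover, $\chi(M_0)+\chi(M_1)=2\chi(X)$.
\end{proof}

The next lemma supplies our cobordisms.

\begin{lem}\label{hyp}
Let $p\colon Y\to\R$ be a stable Morse function on a closed surface, or
the function $|z|^2$ on $Y=\C$. Let $h\colon\R\times[0,1]\to\R$ be
independent of $t$ near $t=0$ and near $t=1$, and suppose that $p$ and
$h$ have no common critical value. Then
\[
X(p,h)=\{(y,u,t)\in Y\times\R\times[0,1] : p(y)=h(u,t)\}
\]
is a $3$--manifold, oriented if $Y$ is. The projection $F(y,u,t)=(u,t)$
is a fold map which is a product near the boundary and is injective on
$S(F)$. In particular, if $X(p,h)$ is compact, then $F$ is a simple
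cobordism.
\end{lem}

\begin{proof}
By hypothesis, $0$ is a regular value of $p(y)-h(u,t)$, which gives the
first assertion. The product structure is clear. Where $dp\neq0$, the
map $F$ is a submersion. Where $dp=0$ we have $dh\ne0$, so there are
local coordinates $(s,h)$ in the target. Then $(s,y)$ are coordinates
on $X(p,h)$ and $F(s,y)=(s,p(y))$, which is a fold by the Morse lemma.
Finally, each fiber of $F$ is a level set of $p$, and so contains at
most one singular point.
\end{proof}

Fix a function $\beta\colon[0,1]\to[0,1]$ which is $0$ near $0$ and $1$
near $1$, with $\beta'>0$ wherever $0<\beta<1$.

Let $f\colon M\to\R$ be stable. A \emph{tube} is a component $A$ of
$f^{-1}([a,b])$, where $[a,b]$ contains no critical value. We identify
$A$ with $\{|z|^2=1\}\subset\C\times[a,b]$ in such a way that $f=u$.
Take a bump function $\rho$ supported in $(a,b)$ which rises from $0$
to $1$, falls back to $0$, and has no critical values other than $0$
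and $1$. To \emph{cut} $f$ along $A$ is to replace $A$ by the pair of
disks
\[
\{(z,u)\in\C\times[a,b] : |z|^2=1-2\rho(u)\},
\]
again with the function $u$. The result is stable, with one new
maximum and one new minimum.

\begin{lem}\label{rel}
Let $f\colon M\to\R$ be a stable Morse function.
\begin{enumerate}
\item $[f+c]=[f]$ for $c\in\R$, and $[-f]=-[f]$.
\item Cutting along a tube does not change $[f]$.
\item If $f$ has no saddle, then $[f]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The manifold $X(f,\,u-c\beta(t))$ joins $f$ to $f+c$. We may
therefore assume that $f>0$. For $C>\max f^2$, consider
\[
X\bigl(f^2,\ u^2+C\beta(t)\bigr).
\]
Here the critical values of $h$ are $0$ and $C$, which $f^2$ does not
attain. The end $t=1$ is empty. The end $t=0$ consists of two copies of
$M$, on which $u=f$ and $u=-f$. In the oriented case they have opposite
orientations, since the reflection $u\mapsto-u$ exchanges them and
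reverses the orientation of the hypersurface.

(2) In the product cobordism $M\times[0,1]$, replace $A\times[0,1]$ by
the part of
\[
X\bigl(|z|^2,\ 1-2\beta(t)\rho(u)\bigr)
\]
with $a\le u\le b$. The critical values of $h$ are $\pm1$. The old and
the new piece coincide near $u=a$, $u=b$ and $t=0$, as oriented
hypersurfaces, so the replacement is smooth and respects orientations.
The new fold arc lies over $(a,b)\times[0,1]$, where there are no
others. Hence we obtain a simple cobordism from $f$ to the cut
function.

(3) We may assume that $M$ is connected. As there are no $1$--handles,
$f$ has one minimum and one maximum, with values $a<b$, and each
intermediate level is a circle. Choose a metric which is Euclidean in
Morse charts at the two critical points, and a gradient line joining
them. Orient the level circles coherently. Let $\theta\in\R/2\pi\Z$ be
the arc length along each circle, measured from the gradient line and
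rescaled to total length $2\pi$. With $k(u)=(u-a)(b-u)$, the map
\[
(z,u)=\bigl(\sqrt{k(f)}\,e^{i\theta},\ f\bigr)
\]
is a diffeomorphism of $M$ onto the sphere $|z|^2=k(u)$. This is clear
away from the critical points. Near the minimum we have $f=a+|w|^2$ and,
after rotating or reflecting the chart, $\theta=\arg w$, so that
$z=w\sqrt{b-f}$. The maximum is similar. Now
\[
X\bigl(|z|^2,\ k(u)-C\beta(t)\bigr),\qquad C>\max k,
\]
is a null-cobordism of $f$, since the critical values $\max k$ and
$\max k-C$ of $h$ are nonzero.
\end{proof}

Let us now look at a saddle $q$ of a stable function $f$. Let $K$ be
the component of the level set through $q$. Choose a chart in which
$f=f(q)+\xi\eta$. In the oriented case we take it positively oriented,
exchanging $\xi$ and $\eta$ if necessary. Then $K$ consists of the four
half-axes, joined in pairs by two arcs. Four objects can be paired in
three ways, and we call the pairing the \emph{type} of $q$. Either the
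half-axes bounding each positive quadrant are joined, or those
bounding each negative quadrant, or opposite half-axes. Passing to $-f$
exchanges the first two types.

The third type does not occur on an orientable surface. Indeed, in this
case the $\xi$--axis closes up to a smooth circle in $K$. Away from $q$
this circle is co-oriented by $df$, and the co-orientation flips at $q$
because $\partial f/\partial\eta=\xi$. So the circle is one-sided.

Fix a stable function $P$ on $S^2$ with one minimum, one saddle and two
maxima, for example a small perturbation of $x_1^2+x_3$. Let $R$ be the
function $x_1x_2$ on $\R P^2=S^2/\{\pm1\}$. It has one critical point of
each index, and its saddle level is a pair of projective lines. Thus
the saddles of $P$ and $-P$ realize the first two types, and that of
$R$ realizes the third.

\begin{prop}\label{sum}
For each saddle $q$ of a stable Morse function $f$, let
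$m_q\in\{P,-P,R\}$ be the function whose saddle has the type of $q$.
Then $[f]=\sum_q[m_q]$.
\end{prop}

\begin{proof}
Translate $m_q$ so that its saddle value is $f(q)$, and let $K'$ be the
level component through its saddle. We first identify $f$ near $K$ with
$m_q$ near $K'$. Identify small disks around the saddles by the Morse
charts. Since the pairings agree, the identification of the axes
extends over the two arcs to a homeomorphism $K\to K'$ which is a
diffeomorphism away from $q$. Off the critical points, choose vector
fields $v$ and $v'$ with $df(v)=dm_q(v')=1$ which agree in the disks,
and extend $K\setminus\{q\}\to K'$ along their flows for a short time.
Near the axes this extension is the identification of the charts, so
the two fit together to a local diffeomorphism near $K$ which preserves
the functions. It is injective on the compact set $K$, hence on a
connected neighborhood of $K$. In the oriented case it preserves
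orientation, because it does so at $q$.

For small $\varepsilon$, the component $N_q$ of
$f^{-1}([f(q)-\varepsilon,f(q)+\varepsilon])$ containing $q$ is thereby
identified with the corresponding piece for $m_q$. We may assume that
these intervals are disjoint and contain no other critical value of
$f$ or $m_q$. In $N_q$ choose a thin tube parallel to each boundary
circle, the tubes lying over disjoint intervals. Cut both $f$ and the
$m_q$ along these tubes.

The component containing the saddle $q$ is now the same closed surface,
with the same function $f_q$, whether it was cut from $f$ or from
$m_q$. None of the remaining components contains a saddle. By
Lemma~\ref{rel}, we get $[f]=\sum_q[f_q]$ and $[m_q]=[f_q]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Every class has a stable representative. Indeed, if $\lambda$ is a
small function which is constant near each critical point of $f$, then
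$(y,t)\mapsto(f(y)+\beta(t)\lambda(y),t)$ is a cobordism, and $\lambda$
can be chosen to separate the critical values.

By Lemma~\ref{rel}~(1), we have $[-P]=-[P]$. We also have $2[R]=0$,
because $x_1\mapsto-x_1$ carries $R$ to $-R$. Hence, by
Proposition~\ref{sum}, every oriented class is of the form $n[P]$, and
every unoriented class is of the form $n[P]+r[R]$, with $n\in\Z$ and
$r\in\Z_2$. The maps $\mu$ and $e$ are homomorphisms by Lemma~\ref{inv},
and
\[
(\mu,e)(P)=(1,0),\qquad(\mu,e)(R)=(0,1).
\]
So they send such a class to $n$ and $r$ respectively, and both
theorems follow.
\end{proof}

\begin{rmk}
In the notation of \cite{K1,S}, parts (2) and (3) of Lemma~\ref{rel}
correspond to the moves (a) and (d). The moves (b), (c) and (i), by
which saddles are cancelled in \cite{S}, are all replaced by the
identity $[-f]=-[f]$.
\end{rmk}

\section{The algebraic number of cusps of a map germ}\label{sec4}

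In this section we apply the orientation of Definition~\ref{ori} to map
germs. Nothing else from Section~\ref{sec3} is used. Let $D^n_r$ denote
the closed ball of radius $r$ about $0\in\R^n$.

\begin{dfn}[{\cite[Definition 6.1]{S}}]
A germ $g\colon(\R^3,0)\to(\R^2,0)$ is \emph{generic} if the following
holds for all small $\delta>0$ and all $\varepsilon>0$ that are small
depending on $\delta$. Put $Q=D^3_\delta\cap g^{-1}(D^2_\varepsilon)$ and
$L=D^3_\delta\cap g^{-1}(\partial D^2_\varepsilon)$. Then
\begin{itemize}
\item[(G1)] $L$ is a manifold, possibly with boundary;
\item[(G2)] $g_\partial=g|_L\colon L\to\partial D^2_\varepsilon$ is
$C^\infty$ stable;
\item[(G3)] the restriction of $g$ to $Q\cap\partial D^3_\delta$ is a
submersion;
\item[(G4)] $g\colon Q\setminus g^{-1}(0)\to D^2_\varepsilon\setminus\{0\}$
is proper, $C^\infty$ stable, and $C^\infty$ equivalent to the product of
$g_\partial$ with the identity of an interval.
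\end{itemize}
\end{dfn}

Put $U=Q\setminus L$. A \emph{stable perturbation} of $g$ is a $C^\infty$
stable map $\tilde g$ of $U$ which is sufficiently $C^\infty$ close to
$g$. Closeness may be understood in the Whitney topology on $U$, or
uniformly on $Q$; the proof is the same.

A singular point of a stable map into the plane is a fold point or a
\emph{cusp}, the latter having the local form
\begin{equation}\label{cusp}
(x_1,\ x_1x_2+x_2^3+x_3^2)
\end{equation}
(see \cite{L}). One definite and one indefinite fold arc meet at a cusp.
Rotate the target so that the tip of their image points upward. The
\emph{sign} of the cusp is $+1$ if the definite arc is on the left, and
$-1$ otherwise. The \emph{algebraic number of cusps} is the sum of the
signs.

Germs $g$ and $g'$ are \emph{topologically $\mathcal A$--equivalent} if
$\varphi\circ g'=g\circ\Phi$ for homeomorphism germs $\Phi$ of $(\R^3,0)$
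and $\varphi$ of $(\R^2,0)$. They are \emph{topologically
$\mathcal A_+$--equivalent} if $\varphi$ can be taken to preserve
orientation.

\begin{thm}[\cite{S}]\label{main3}
For a generic germ $g$, the algebraic number of cusps of a stable
perturbation depends only on the topological $\mathcal A_+$--class of
$g$. Its absolute value depends only on the topological
$\mathcal A$--class.
\end{thm}

Let us first describe the singular set of $g$. By (G3), applied to all
radii up to $\delta$, the only possible singular point in
$Q\cap g^{-1}(0)$ is the origin. By (G2)--(G4), the other singular points
in $Q$ form finitely many disjoint arcs of fold points, one for each
critical point of $g_\partial$. Each arc has one end on $L$, and $g$
tends to $0$ along the other end. That end converges to the origin,
since $Q$ is compact and any limit point is a singular point in
$g^{-1}(0)$.

We call the definite arcs the \emph{branches} of $g$. They are oriented
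by Definition~\ref{ori}. Let $\nu(g)$ be the number of branches directed
away from the origin minus the number directed toward it.

\begin{prop}\label{top}
Let $g$ and $g'$ be generic, with $\varphi\circ g'=g\circ\Phi$ as above.
Then $\nu(g')=\nu(g)$ if $\varphi$ preserves orientation, and
$\nu(g')=-\nu(g)$ otherwise.
\end{prop}

\begin{proof}
Every neighborhood of a regular point or of an indefinite fold point is
mapped onto a neighborhood of its image. At a definite fold point this
fails. Hence, near the origin, $\Phi$ carries $\Sigma(g')\setminus\{0\}$
onto $\Sigma(g)\setminus\{0\}$, and so matches the branches bijectively.
At a point of a branch, the local image of the map is a half-disk, and
the orientation of the branch is the boundary orientation of this
half-disk. Since $\varphi$ carries the local image of $g'$ to that of
$g$, the directions of all branches are preserved if $\varphi$ preserves
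orientation, and reversed otherwise.
\end{proof}

\begin{prop}\label{count}
The algebraic number of cusps of a stable perturbation $\tilde g$ of
$g$ equals $\nu(g)$.
\end{prop}

\begin{proof}
In \eqref{cusp} the singular curve is $(-3s^2,s,0)$, with image
$(-3s^2,-2s^3)$. It is definite for $s>0$, and there the second component
has a local minimum for fixed $x_1$. So the local image along the
definite arc lies on the side facing the indefinite arc. It follows
that $\Sigma(\tilde g)$ is directed away from each positive cusp and
toward each negative cusp.

By Sard's theorem, we can fix a ball $B=D^3_r$ in the interior of $U$
whose boundary is transverse to the singular arcs of $g$. Each branch
joins the origin to the outside of $B$. So the number of exits of
$\Sigma(g)$ from $B$ minus the number of entries is $\nu(g)$.

Being a regular point or a fold point is an open condition on the
$2$--jet. Under a $C^2$--small perturbation, a fold curve moves by a
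$C^1$--small amount and keeps its type and orientation. Hence all cusps
of $\tilde g$ lie in $\Int B$, and $\Sigma(\tilde g)$ has the same numbers
of exits and entries as $\Sigma(g)$.

Now the closure of $\Sigma(\tilde g)\cap B$ is a compact oriented
$1$--manifold. Its initial points are the positive cusps and the
entries, and its terminal points are the negative cusps and the exits.
Equating the two numbers gives the result.
\end{proof}

Propositions \ref{top} and \ref{count} together prove
Theorem~\ref{main3}.

\end{document}
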